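\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal M}
\newcommand{\bo}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\len}{\operatorname{len}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Maximum weight spectrum codes of asymptotically optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[n,k]_q$ linear code is a maximum weight spectrum (MWS) code if it has $\frac{q^k-1}{q-1}$ distinct non-zero weights. Alderson and Neri proved that such codes always exist, showed that their length is at least $\frac q2\cdot\frac{q^k-1}{q-1}$, and asked how short they can be. The best upper bound so far has order $q^{2k-2}$. We prove that the minimum length is $\frac12q^k+\bo(q^{k-1})$, with an absolute implied constant. This gives the order of magnitude for all $q$ and $k$, and shows that the lower bound is asymptotically sharp as $q\to\infty$, uniformly in $k$. For fixed $q$ we prove that the minimum length divided by $q^k$ converges as $k\to\infty$. We give explicit bounds on the limit, and show that for $q\ge3$ it is strictly larger than the value predicted by the Alderson--Neri bound.
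\end{abstract}

\section{Introduction}

The number of distinct weights of a linear code is one of the four fundamental parameters studied by Delsarte \cite{Del} in 1973. Proportional codewords have equal weight, so a code of dimension $k$ over $\F_q$ has at most $\theta_q(k-1)=\frac{q^k-1}{q-1}$ non-zero weights. Shi, Zhu, Sol\'e and Cohen \cite{SZSC} showed that this number is attained when $q=2$ or $k=2$, and conjectured that it always is. The conjecture was proved by Alderson and Neri \cite{AN}, who called the extremal codes maximum weight spectrum (MWS) codes. Meneghetti \cite{Men} gave another proof.

Let $n(k,q)$ be the least length of an MWS code of dimension $k$ over $\F_q$. For $k\ge3$, the bounds in \cite{AN} are
\[
\tfrac12\,q\,\theta_q(k-1)\le n(k,q)<q^{\frac{k^2+k-4}{2}},
\]
and that paper ends by asking where in this range the truth lies. Cohen and Tolhuizen \cite{CT} obtained $n(k,q)=\bo_q(q^{4k})$ by averaging, and asked whether $\frac1k\log_q n(k,q)$ converges. Alderson \cite{Ald} constructed MWS codes of length about $\frac12q^{3k-4}$. The best upper bound known to us is the recent one of Li, Li and Luo \cite[Theorem 1.5]{LLL},
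\[
n(k,q)\le\binom{\theta_q(k-1)-1}{2}+q^{k-1},
\]
which has order $q^{2k-2}$. The codes meeting the lower bound were studied by Meneghetti and Kadir \cite{MK}, and it is shown in \cite{LLL} that they exist only for $q=2$ or $k=2$.

In this work we determine $n(k,q)$ up to a factor $1+\bo(1/q)$. We prove that there is an absolute constant $C$ such that
\[
n(k,q)\le\tfrac12q^k+Cq^{k-1}\qquad\text{for all $q$ and $k$}
\]
(Theorem \ref{thm:main}). In particular the limit in the question of Cohen and Tolhuizen is $1$. More precisely, we show that $\gamma_q=\lim_{k\to\infty}n(k,q)/q^k$ exists for every $q$ (Theorem \ref{thm:limit}), and that for $q\ge3$
\[
\frac{q}{2(q-1)}\left(1+\frac1{25q^2}\right)\le\gamma_q\le\frac12\left(\frac q{q-1}\right)^4 .
\]

Section \ref{sec:prelim} recalls projective systems and restates the problem in terms of functions on $\F_q^k$. Section \ref{sec:geom} contains a geometric construction, which is asymptotically optimal when $k$ is fixed, and a variant that works for all $k$ but uses fractional multiplicities. In Section \ref{sec:arith} we use modular arithmetic to pass from a fractional solution to a genuine code of larger dimension, with almost no loss. Section \ref{sec:length} combines these results and proves the new lower bound. Section \ref{sec:concl} lists what remains open.

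\section{Preliminaries}\label{sec:prelim}

\subsection{Linear codes and projective systems}

Throughout, $q$ is a prime power and $\alpha$ is a primitive element of $\F_q$. For $0\le t\le q-2$ we write $\ell(\alpha^t)=t$. We put $\theta_q(j)=\frac{q^{j+1}-1}{q-1}$ for $j\ge-1$. The span of a vector $x$ is $\spn x$, so that $\spn0=\{0\}$. The indicator function of a set $W$ is $\one_W$, and $\one[\,\cdot\,]$ is the indicator of a condition.

We use the usual correspondence between non-degenerate codes and projective systems \cite{TV}. Let $\M$ be a multiset of points of $PG(k-1,q)$, with multiplicities $m(P)$, and let $G$ be a matrix whose columns represent the points of $\M$. For $x\in\F_q^k$ put
\[
\chi_\M(x)=\sum_{P\,:\,x\cdot P=0}m(P).
\]
Then $\chi_\M(0)=|\M|$, and for $x\ne0$ the number $\chi_\M(x)$ is the character of the hyperplane $x^\perp$. The word $xG$ has weight $\chi_\M(0)-\chi_\M(x)$.

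\subsection{Maximum weight spectrum codes}

\begin{definition}
An $[n,k]_q$ code is an \emph{MWS code} if it has $\theta_q(k-1)$ distinct non-zero weights. The least length of such a code is denoted by $n(k,q)$.
\end{definition}

\begin{proposition}[{\cite[Lemma 5.1 and Proposition 5.4]{AN}}]\label{prop:AN}
For $k\ge2$ we have $n(k,q)\ge\frac12q\,\theta_q(k-1)$, with equality if $k=2$.
\end{proposition}

Clearly $n(1,q)=1$. Equality in Proposition \ref{prop:AN} also holds for $q=2$, by \cite[Theorem 1]{SZSC}.

\subsection{Realizable functions}

It is convenient to construct the function $\chi_\M$, up to an additive constant, rather than $\M$ itself.

\begin{definition}
A function $F:\F_q^k\to\Z$ is \emph{homogeneous} if $F(x)$ depends only on $\spn x$. Such a function is
\begin{itemize}
\item \emph{separating} if $F(x)=F(x')$ implies $\spn x=\spn{x'}$, and \emph{separating modulo $L$} if $F(x)\equiv F(x')\pmod L$ implies $\spn x=\spn{x'}$;
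\item \emph{realizable} if $F-\chi_\M$ is constant for some multiset $\M$;
\item a \emph{subspace sum} if $F=\sum_Wa_W\one_W$, where $W$ runs over the subspaces of $\F_q^k$ and the $a_W$ are non-negative integers.
\end{itemize}
The \emph{length} of $F$ is
\[
\len(F)=\frac q{q-1}\Bigl(F(0)-q^{-k}\sum_{x\in\F_q^k}F(x)\Bigr).
\]
\end{definition}

Length is linear in $F$, and sums of realizable functions are realizable. A function of some of the coordinates may be regarded as a function of all of them. This preserves both realizability and length, and we do it without comment.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $n(k,q)$ is the least length of a realizable separating function on $\F_q^k$.
\item If $F=\sum a_W\one_W$ is a subspace sum, then $0\le F\le F(0)$ and $\len(F)\le\frac q{q-1}F(0)\le 2F(0)$.
\item If moreover $q^{c-1}$ divides $a_W$ for every $W$ of codimension $c\ge1$, then $F$ is realizable. In particular $q^kF$ is realizable for every subspace sum $F$.
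\end{enumerate}
\end{lemma}

\begin{proof}
The mean value of $\chi_\M$ is $|\M|/q$, so $\len(\chi_\M)=|\M|$, while constants have length $0$. The function $\chi_\M$ is separating exactly when $G$ has rank $k$ and non-proportional codewords have different weights. This gives part 1, and part 2 is immediate.

For part 3, let $W$ have codimension $c\geq 1$ and let $\M$ consist of the points of $W^\perp$. Then $\chi_\M$ equals $\theta_q(c-1)$ on $W$ and $\theta_q(c-2)$ off $W$. Hence $q^{c-1}\one_W$ is realizable.
\end{proof}

We will also need a relaxation in which the weights are still integers, but the multiplicities need not be.

\begin{definition}
Let $n^*(k,q)$ be the least length of a separating function $F:\F_q^k\to\Z$ such that $q^kF$ is realizable. We write
\[
\rho(k)=\frac{n(k,q)}{q^k},\qquad\rho^*(k)=\frac{n^*(k,q)}{q^k},
\]
suppressing the dependence on $q$. Note that $\rho^*(k)\le\rho(k)$.
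\end{definition}

\section{A geometric construction of short MWS codes}\label{sec:geom}

Giving the points of a line the multiplicities $0,q^j,2q^j,\ldots$ controls one base-$q$ digit of the character of a hyperplane. This device is used in \cite[Proposition 5.6 and Theorem 5.8]{AN}, and both constructions of this section are built on it.

\subsection{Codes of fixed dimension}

For $u,v\in\F_q$ let
\[
D(u,v)=\sum_{t=0}^{q-2}t\,\one[u=\alpha^tv]=
\begin{cases}
\ell(u/v)&\text{if }uv\ne0,\\
0&\text{if exactly one of $u,v$ is zero,}\\
\binom{q-1}2&\text{if }u=v=0.
\end{cases}
\]
This is the function $\chi_\M$ of a multiset of $\binom{q-1}2$ points on a line. We use it to record the ratios of consecutive non-zero coordinates of $x$. The digits are allocated so that only one line carries the highest one.

\begin{theorem}\label{thm:small}
For every $q$ and every $k\ge3$,
\[
n(k,q)\le\tfrac12q^k+2^{k+4}q^{k-1}.
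\]
\end{theorem}

\begin{proof}
For $1\le i<j\le k$ put
\[
p(i,j)=\max\{k-j,\;j-i-1\},\qquad Z_{ij}=\{x\in\F_q^k : x_l=0\text{ for all }i<l<j\},
\]
and define
\[
F_0(x)=2D(x_1,x_k)+\sum_{\substack{i<j\\(i,j)\ne(1,k)}}q^{p(i,j)}\,\one_{Z_{ij}}(x)\,D(x_j,x_i).
\]
The term indexed by $(i,j)$ is a subspace sum. Its subspaces have codimension $j-i$ and its coefficients are divisible by $q^{j-i-1}$. By Lemma \ref{lem:basic}, $F_0$ is realizable.

We claim that $F_0(x)$ determines $\spn x$ among the vectors with a given support $S$. This is trivial for $|S|\le1$, so let $S=\{i_0<i_1<\cdots<i_h\}$ with $h\ge1$. On these vectors the term indexed by $(i,j)$ is constant, unless $i$ and $j$ are consecutive elements of $S$. If $S=\{1,k\}$, then $F_0(x)$ is a constant plus $2\ell(x_1/x_k)$, and the claim holds. Otherwise there is a constant $c_S$ such that
\[
F_0(x)=c_S+2D(x_1,x_k)+\Sigma(x),\qquad\Sigma(x)=\sum_{a=1}^hq^{p(i_{a-1},i_a)}\,\ell(x_{i_a}/x_{i_{a-1}}).
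\]
Since $k-j\le p(i,j)\le k-1-i$, the exponents in $\Sigma$ strictly decrease with $a$. Thus $\Sigma(x)$ determines all the ratios $x_{i_a}/x_{i_{a-1}}$, and hence $\spn x$. If $\{1,k\}\not\subseteq S$, then $D(x_1,x_k)$ is constant and we are done. If $\{1,k\}\subseteq S$, then $\Sigma$ telescopes modulo $q-1$:
\[
\Sigma(x)\equiv\ell(x_k/x_1)\equiv-\ell(x_1/x_k),\qquad\text{so}\qquad F_0(x)-c_S\equiv\ell(x_1/x_k)\pmod{q-1}.
\]
Therefore $F_0(x)$ determines $D(x_1,x_k)$, and then $\Sigma(x)$. This proves the claim.

Next we separate the supports. If $p(i,j)=k-1-r$, then $j=r+1$ or $j-i=k-r$. There are at most $2r$ such pairs, and for $r=1$ they are $(1,2)$ and $(1,k)$. Hence $F_0=q^{k-2}D(x_2,x_1)+R$, where $R$ is a subspace sum with
\[
R(0)\le\frac{q^2}2\Bigl(2+\sum_{r\ge2}2r\,q^{k-1-r}\Bigr)\le\frac{q^2}2\bigl(2+12q^{k-3}\bigr)\le7q^{k-1}.
\]
Put $\Omega=8q^{k-1}$ and $z(x)=\sum_{i=1}^k2^{k-i}\one[x_i=0]$, and let $F=F_0+\Omega z$. This function is realizable, and $z(x)$ determines the support of $x$.

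If $(x_1,x_2)\ne(0,0)$, then $0\le F_0(x)<\Omega$. If $x_1=x_2=0$, then $c\le F_0(x)<c+\Omega$, where $c=q^{k-2}\binom{q-1}2\ge0$. The vectors of the second kind have larger values of $z$ than those of the first kind. It follows that $z(x)<z(x')$ implies $F(x)<F(x')$. Together with the claim, this shows that $F$ is separating. Finally,
\[
\len(F)\le q^{k-2}\binom{q-1}2+2R(0)+(2^k-1)\Omega\le\tfrac12q^k+2^{k+4}q^{k-1}.\qedhere
\]
\end{proof}

\subsection{Fractional multiplicities}

When the divisibility condition of Lemma \ref{lem:basic} is dropped, an induction on the dimension gives a bound that is uniform in $k$.

\begin{proposition}\label{prop:frac}
For every $q$ and every $k\ge2$,
\[
\rho^*(k)\le\frac12\left(\frac q{q-1}\right)^4\le8 .
\]
\end{proposition}

\begin{proof}
For $x\in\F_q^k$ let $a(x)$ be the number of leading zeros of $x$, so that $a(0)=k$. The set $\{x : a(x)\ge i\}$ is a subspace. We construct separating subspace sums $A_k$ on $\F_q^k$ with the property
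\begin{equation}\label{eq:mono}
a(x)<a(x')\quad\Longrightarrow\quad A_k(x)<A_k(x').
\end{equation}
We start with
\[
A_2(x_1,x_2)=q\,\one[x_1=0]+\sum_{t=0}^{q-2}(t+1)\one[x_2=\alpha^tx_1].
\]
It takes the values $0,\ldots,q-1$ on the points with $x_1\ne0$, the value $q$ on the remaining point, and the value $\binom{q+1}2$ at $0$. Its length is $\binom{q+1}2$.

Let $J=q\lfloor q/2\rfloor$. This is a multiple of $q$ with $\binom q2\le J\le q^2/2$. The subspace sum
\[
D^+(z,u)=\sum_{t=0}^{q-2}(t+1)\one[z=\alpha^tu]+\Bigl(J-\binom q2\Bigr)\one[z=u=0]
\]
satisfies $D^+(z,0)=J\,\one[z=0]$. For $u\ne0$, the map $z\mapsto D^+(z,u)$ is a bijection from $\F_q$ onto $\{0,\ldots,q-1\}$. Given $A_k$, define for $x\in\F_q^k$ and $z\in\F_q$
\[
A_{k+1}(x,z)=qA_k(x)+\sum_{i=0}^{k-1}\one[a(x)\ge i]\,D^+(z,x_{i+1})+J\sum_{i=1}^k(i-1)\one[a(x)\ge i].
\]
This is again a subspace sum. With $a=a(x)$ we have
\[
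A_{k+1}(x,z)=qA_k(x)+J\binom a2+aJ\,\one[z=0]+\nu,
\]
where $\nu=D^+(z,x_{a+1})$ if $x\ne0$, and $\nu=0$ if $x=0$. If $a(x')=a'>a$, then by \eqref{eq:mono}
\[
A_{k+1}(x,z)\le qA_k(x)+J\binom{a+1}2+q-1<qA_k(x')+J\binom{a'}2\le A_{k+1}(x',z').
\]
Also $A_{k+1}(0,z)<A_{k+1}(0,0)$ for $z\ne0$. Hence $A_{k+1}$ satisfies \eqref{eq:mono}.

To see that $A_{k+1}$ is separating, it remains to consider vectors $(x,z)$ with a fixed value $a(x)=a<k$. We scale them so that $x_{a+1}=1$. The residue of $A_{k+1}(x,z)$ modulo $q$ is then $D^+(z,1)$, which determines $z$. After that $A_k(x)$ is determined, and so is $x$.

The two sums added to $qA_k$ have total value $J\binom{k+1}2$ at the zero vector. By Lemma \ref{lem:basic},
\[
\frac{\len(A_{k+1})}{q^{k+1}}\le\frac{\len(A_k)}{q^k}+\frac q{2(q-1)}\binom{k+1}2q^{1-k}.
\]
Since $\len(A_2)/q^2=\frac{q+1}{2q}\le\frac q{2(q-1)}$, we conclude that
\[
\rho^*(k)\le\frac{\len(A_k)}{q^k}\le\frac q{2(q-1)}\sum_{j\ge0}\binom{j+2}2q^{-j}=\frac12\left(\frac q{q-1}\right)^4.\qedhere
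\]
\end{proof}

\section{An arithmetic construction of short MWS codes}\label{sec:arith}

We now split $x$ into a bounded number of blocks, and build a function from which $\spn x$ is read off by successive reductions modulo suitable integers. The first residue gives the relative scaling of the blocks. The following residues give the spans of all blocks but the last, and the quotient that is left gives the span of the last block. Each modulus is very close to the number of cases it has to distinguish. The functions used for the residues are long, but they are multiplied by much smaller place values than the function used for the last block, which accounts for almost all of the length.

The first lemma is essentially the construction in \cite[Proposition 3.3]{Ald}, where a multiset is formed as a weighted sum of hyperplanes.

\begin{lemma}\label{lem:any}
Let $1\le d'\le d$, and let $f:\F_q^{d'}\to\{0,\ldots,L-1\}$ be homogeneous. Then $q^df+Lq^{2d}\one_{\{0\}}$ is realizable and has length at most $4Lq^{2d}$.
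\end{lemma}

\begin{proof}
The sum $\sum_Uf(U)\one_U$ over the one-dimensional subspaces $U$ agrees with $f$ away from $0$, and its value at $0$ is at most $Lq^d$. Hence $f+Lq^d\one_{\{0\}}$ is a subspace sum, with value at most $2Lq^d$ at $0$. Multiply by $q^d$ and apply Lemma \ref{lem:basic}.
\end{proof}

The next lemma deals with a single block. The factor $q^e$ in the modulus will clear the denominators of the fractional solution.

\begin{lemma}\label{lem:mod}
Let $b\ge1$ and $e=\lfloor b/3\rfloor$. There are a positive integer $L$ with
\[
q^e\mid L,\qquad L\le\frac{q^b}{q-1}\bigl(1+4q^{1-b/6}\bigr),
\]
and a realizable function $B$ on $\F_q^b$ which is separating modulo $L$ and has $\len(B)\le Lq^b$.
\end{lemma}

\begin{proof}
Let $N=\theta_q(b-1)+1\le q^b$ be the number of spans $\spn x$, $x\in\F_q^b$. Choose the multiplicities of a multiset $\M_1$ independently and uniformly from $\{0,\ldots,q^e-1\}$. If $\spn x\ne\spn{x'}$, then some point is orthogonal to exactly one of $x$ and $x'$. So $\chi_{\M_1}(x)-\chi_{\M_1}(x')$ is uniformly distributed modulo $q^e$. Let $N_i$ be the number of spans on which $\chi_{\M_1}\equiv i\pmod{q^e}$. Then
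\[
\E\sum_i\bigl(N_i-Nq^{-e}\bigr)^2=N+N(N-1)q^{-e}-N^2q^{-e}\le N .
\]
We can therefore fix $\M_1$ so that $N_i\le Nq^{-e}+\sqrt N$ for all $i$.

Since $q$ is a prime power, there is an integer $L'$ coprime to $q$ with
\[
Nq^{-e}+\sqrt N\le L'\le Nq^{-e}+\sqrt N+2 .
\]
Choose a homogeneous $f:\F_q^b\to\{0,\ldots,L'-1\}$ that, for each $i$, takes distinct values on the $N_i$ spans just counted. By Lemma \ref{lem:any} there is a multiset $\M_2$ such that $\chi_{\M_2}-q^bf$ is constant modulo $L'$.

Put $L=q^eL'$. By the Chinese remainder theorem there is a multiset $\M$, with all multiplicities less than $L$, whose multiplicities agree with those of $\M_1$ modulo $q^e$ and with those of $\M_2$ modulo $L'$. Let $B=\chi_\M$. Its residue modulo $q^e$ gives $i$, and its residue modulo $L'$ gives $f$. Hence $B$ is separating modulo $L$, and $\len(B)=|\M|\le Lq^b$. Finally,
\[
L\le N+q^e(\sqrt N+2)\le\theta_q(b-1)+4q^{5b/6},
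\]
and the stated bound follows from $q^{b-1}\le\theta_q(b-1)\le q^b/(q-1)$.
\end{proof}

We turn to the relative scaling of the blocks. Usually it is enough to compare every block with a fixed block $x_0$. When $x_0=0$ we compare all pairs of blocks instead, which needs only a small number of extra residues.

\begin{lemma}\label{lem:scale}
Write the vectors of $\F_q^k$ as $x=(x_0\mid x_1\mid\cdots\mid x_{r+1})$, where the block $x_0$ has $b_0\ge 1$ coordinates. Suppose that $x_0$ and any two of the other blocks have at most $d$ coordinates in total. Put
\[
h=\binom{r+2}2,\qquad L_0=(q-1)^{r+1}\theta_q(b_0-1)+q^h .
\]
Then there is a realizable function $\Phi$ on $\F_q^k$, with $\len(\Phi)\le4hL_0q^{2d}$, that has the following properties.
\begin{enumerate}
\item If $\Phi(x)\equiv\Phi(x')\pmod{L_0}$, then $\Phi(x)=\Phi(x')$.
\item If in addition $\spn{x_i}=\spn{x_i'}$ for $1\le i\le r+1$, then $\spn x=\spn{x'}$.
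\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(u)$ denote the first non-zero coordinate of a non-zero vector $u$. Put $\lambda(u,v)=\ell(\pi(u)/\pi(v))$ if $u$ and $v$ are both non-zero, and $\lambda(u,v)=0$ otherwise. Let $\iota$ number the one-dimensional subspaces of $\F_q^{b_0}$ from $0$ to $\theta_q(b_0-1)-1$. Let $\sigma$ number the pairs $(i,j)$ with $1\le i\le j\le r+1$ from $0$ to $h-1$. With $T=(q-1)^{r+1}\theta_q(b_0-1)$, define
\[
g(x)=\begin{cases}
\displaystyle(q-1)^{r+1}\iota(\spn{x_0})+\sum_{i=1}^{r+1}(q-1)^{i-1}\lambda(x_i,x_0)&\text{if }x_0\ne0,\\[3ex]
\displaystyle T+\sum_{\substack{1\le i\le j\le r+1\\x_i\ne0,\ x_j\ne0}}q^{\sigma(i,j)}\bigl(1+\lambda(x_i,x_j)\bigr)&\text{if }x_0=0.
\end{cases}
\]
In the first case $0\le g(x)<T$, and $g(x)$ determines $\spn{x_0}$ and every $\lambda(x_i,x_0)$. In the second case $T\le g(x)<L_0$, and $g(x)$ determines which blocks vanish and every $\lambda(x_i,x_j)$. In both cases we draw two conclusions.
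\begin{itemize}
\item[(a)] For each pair $i\le j$, the value $g(x)$ determines whether $x_0=x_i=x_j=0$.
\item[(b)] The value $g(x)$ and the spans $\spn{x_1},\ldots,\spn{x_{r+1}}$ determine $\spn x$. Indeed, they give the span of every block and the ratios of the leading coordinates of the non-zero blocks.
\end{itemize}

Each summand in the definition of $g$ involves $x_0$ and at most two other blocks. So we can write $g=\sum_{i\le j}g_{ij}$, where $g_{ij}$ is a homogeneous function of the blocks $x_0,x_i,x_j$ with values in $\{0,\ldots,L_0-1\}$. Applying Lemma \ref{lem:any} to each $g_{ij}$, we see that
\[
\Phi(x)=q^dg(x)+L_0q^{2d}\sum_{i\le j}\one[x_0=x_i=x_j=0]
\]
is realizable, with length at most $4hL_0q^{2d}$. Since $L_0\equiv\pm1\pmod q$, the residue of $\Phi(x)$ modulo $L_0$ determines $g(x)$. Now part 1 follows from (a), and part 2 from (b).
\end{proof}

We can now prove the main result of this section.

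\begin{theorem}\label{thm:lift}
There is an absolute constant $s_0\ge14$ such that, for every $q$, every $s\ge s_0$ and every $k$ with $7s\le k\le49s$,
\[
\rho(k)\le\rho^*(s)+q^{-s/14}.
\]
\end{theorem}

\begin{proof}
Let $b=\lfloor s/2\rfloor$, and write $k-s=b_0+rb$ with $b\le b_0<2b$. For $s\ge20$ we have $11\le r\le100$. Split $x\in\F_q^k$ into a block $x_0$ of size $b_0$, blocks $x_1,\ldots,x_r$ of size $b$, and a block $x_{r+1}$ of size $s$.

Take $\Phi$, $h$ and $L_0$ from Lemma \ref{lem:scale}, with $d=b_0+b+s\le\frac52s$. Take $B$, $e$ and $L$ from Lemma \ref{lem:mod}. Let $A$ be a separating function on $\F_q^s$ of length $n^*(s,q)$ such that $q^sA$ is realizable. Put $Q=L_0L^r$ and
\[
F(x)=\Phi(x)+L_0\sum_{i=1}^rL^{i-1}B(x_i)+Q\,A(x_{r+1}).
\]
We have $re\ge11\lfloor b/3\rfloor\ge2b+1\ge s$, so $q^s$ divides $Q$. Hence $F$ is realizable.

Suppose that $F(x)=F(x')$. Reducing modulo $L_0$ and using part 1 of Lemma \ref{lem:scale}, we get $\Phi(x)=\Phi(x')$. Cancel this term, divide by $L_0$ and reduce modulo $L$. This gives $\spn{x_1}=\spn{x_1'}$, and so $B(x_1)=B(x_1')$. Cancel this term, divide by $L$ and continue in the same way. We obtain $\spn{x_i}=\spn{x_i'}$ for all $1\le i\le r$, and finally $A(x_{r+1})=A(x_{r+1}')$, whence $\spn{x_{r+1}}=\spn{x_{r+1}'}$. By part 2 of Lemma \ref{lem:scale}, $\spn x=\spn{x'}$. Thus $F$ is separating, and
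\begin{equation}\label{eq:len}
n(k,q)\le\len(F)\le4hL_0q^{2d}+2Qq^b+Q\,n^*(s,q).
\end{equation}

It remains to estimate these terms. The numbers $r$ and $h$ are bounded by absolute constants, and $q\ge2$. So each of the following inequalities holds once $s$ exceeds a threshold that does not depend on $q$. First,
\[
L_0\le(q-1)^rq^{b_0}\bigl(1+q^{h-b}\bigr)\le2q^{r+s}.
\]
Next, using $b\ge(s-1)/2$,
\[
Q\le q^{k-s}\bigl(1+q^{h-b}\bigr)\bigl(1+4q^{1-b/6}\bigr)^r\le q^{k-s}\bigl(1+q^{-s/13}\bigr).
\]
Divide \eqref{eq:len} by $q^k$, and use $2d\le5s$, $k\ge7s$ and the bound $\rho^*(s)\le8$ of Proposition \ref{prop:frac}. We get
\[
\rho(k)\le8hq^{r-s}+4q^{-s/2}+\rho^*(s)+8q^{-s/13}\le\rho^*(s)+q^{-s/14}.\qedhere
\]
\end{proof}

\section{Minimum length of MWS codes}\label{sec:length}

\subsection{Upper bounds}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every prime power $q$ and every $k\ge1$,
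\[
\tfrac12q^k\le n(k,q)\le\tfrac12q^k+Cq^{k-1}\quad\text{if }k\ge2,\qquad n(1,q)=1 .
\]
\end{theorem}

\begin{proof}
The lower bound and the case $k=2$ follow from Proposition \ref{prop:AN}. For $3\le k<7s_0$ we apply Theorem \ref{thm:small}. For $k\ge7s_0$ we apply Theorem \ref{thm:lift} with $s=\lfloor k/7\rfloor$. Together with Proposition \ref{prop:frac} it gives
\[
\rho(k)\le\frac12\left(\frac q{q-1}\right)^4+q^{-s/14}\le\frac12+\frac{15}q+\frac1q .\qedhere
\]
\end{proof}

\begin{corollary}
As $q\to\infty$, the ratio of $n(k,q)$ to the Alderson--Neri bound $\frac12q\,\theta_q(k-1)$ tends to $1$, uniformly in $k\ge2$. For fixed $q$, we have $\lim_{k\to\infty}\frac1k\log_qn(k,q)=1$.
\end{corollary}

Theorem \ref{thm:lift} can be iterated, and this yields more when $q$ is fixed.

\begin{theorem}\label{thm:limit}
For every prime power $q$ the limit $\gamma_q=\lim_{k\to\infty}n(k,q)/q^k$ exists. Moreover
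\[
\gamma_q=\lim_{k\to\infty}\frac{n^*(k,q)}{q^k}\le\frac12\left(\frac q{q-1}\right)^4 .
\]
\end{theorem}

\begin{proof}
Let $s\ge s_0$ and $k\ge7s$, and choose $j\ge0$ with $7^{j+1}s\le k<7^{j+2}s$. Apply Theorem \ref{thm:lift} to consecutive terms of the sequence $s,7s,\ldots,7^js,k$, using $\rho^*\le\rho$ at the intermediate terms. Since $q^{-s/14}\le\frac12$, we obtain
\[
\rho(k)\le\rho^*(s)+\sum_{i\ge0}q^{-7^is/14}\le\rho^*(s)+2q^{-s/14}.
\]
Letting $k\to\infty$ and then $s\to\infty$ gives $\limsup\rho\le\liminf\rho^*$. As $\rho^*\le\rho$, both sequences converge to the same limit. The upper bound is Proposition \ref{prop:frac}.
\end{proof}

\subsection{A lower bound}

Proposition \ref{prop:AN} gives $\gamma_q\ge\frac q{2(q-1)}$, with equality for $q=2$. We now show that equality fails for every other $q$. The argument uses power moments of the weight distribution, in the spirit of Pless \cite{Ple}. The first moment gives Proposition \ref{prop:AN}, and the second is used in \cite{LLL} to rule out equality there. We bring in the third. It has to be large when $q\ge3$, whereas it vanishes for a centred set of consecutive integers.

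\begin{theorem}\label{thm:lower}
If $q\ge3$ and $k\ge7$, then
\[
n(k,q)>\frac{q\,\theta_q(k-1)}2\left(1+\frac1{25q^2}\right).
\]
Consequently $\gamma_q\ge\frac q{2(q-1)}\bigl(1+\frac1{25q^2}\bigr)$.
\end{theorem}

\begin{proof}
Let $\M$ be the projective system of an $[n,k]_q$ MWS code. Put $N=\theta_q(k-1)$ and write $n=\frac12qN(1+\eta)$. Let $c_0<\cdots<c_{N-1}$ be the characters of the hyperplanes, so that $\delta_i=c_i-i\ge0$. Every point lies on $(N-1)/q$ hyperplanes. Hence $\sum c_i=\binom N2(1+\eta)$, that is,
\[
\sum_i\delta_i=\eta\binom N2 .
\]
In particular $\eta\ge0$. Let $x$ be uniformly distributed on $\F_q^k$, and let $Y=\chi_\M(x)-n/q$. Then
\begin{equation}\label{eq:mom}
q^k\,\E Y^j=\Bigl(n-\frac nq\Bigr)^j+(q-1)\sum_i\Bigl(c_i-\frac nq\Bigr)^j .
\end{equation}

The $c_i$ are distinct integers, so $\sum(c_i-n/q)^2\ge N(N^2-1)/12$. Also $n-n/q\ge N$ and $q^k-1=(q-1)N\le N^2$. Thus \eqref{eq:mom} gives
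\begin{equation}\label{eq:second}
\E Y^2\ge\frac{N^2}{12}.
\end{equation}

For the third moment, note that $|i-N/2|\le N/2$ and $|c_i-N/2|\le n-N/2$. Therefore
\[
\Bigl(c_i-\frac nq\Bigr)^3\le\Bigl(c_i-\frac N2\Bigr)^3\le\Bigl(i-\frac N2\Bigr)^3+n^2\delta_i .
\]
Since $\sum_i(i-N/2)^3\le0$, it follows from \eqref{eq:mom} that
\begin{equation}\label{eq:thirdup}
\E Y^3\le q^{-k}n^3+\tfrac12\eta Nn^2 .
\end{equation}

To bound $\E Y^3$ from below, fix a representative vector for each point $P$ and a non-trivial additive character $\psi$ of $\F_q$. Then $Y=\sum_Pm(P)\xi_P$, where
\[
\xi_P=\one[x\cdot P=0]-\frac1q=\frac1q\sum_{\beta\in\F_q^*}\psi(\beta\,x\cdot P).
\]
So $q^j\,\E[\xi_{P_1}\cdots\xi_{P_j}]$ counts the solutions of $\beta_1P_1+\cdots+\beta_jP_j=0$ with all $\beta_i\ne0$. In particular it is non-negative. We deduce that
\[
\E Y^2=\frac{q-1}{q^2}\sum_Pm(P)^2,\qquad\E Y^3\ge\frac{(q-1)(q-2)}{q^3}\sum_Pm(P)^3 .
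\]
By the Cauchy--Schwarz inequality, $n\sum m(P)^3\ge\bigl(\sum m(P)^2\bigr)^2$. With \eqref{eq:second} this gives
\begin{equation}\label{eq:thirdlow}
\E Y^3\ge\frac{q(q-2)}{(q-1)\,n}\bigl(\E Y^2\bigr)^2\ge\frac{q(q-2)}{q-1}\cdot\frac{N^4}{144\,n}.
\end{equation}

Compare \eqref{eq:thirdup} with \eqref{eq:thirdlow}, and multiply by $2q^2/(Nn^2)$. The result is
\[
\frac{q-2}{9(q-1)(1+\eta)^3}\le q^2\eta+(1+\eta)q^{3-k}.
\]
Suppose that $q^2\eta\le\frac1{25}$, so that $\eta\le\frac1{225}$. For $q\ge3$ and $k\ge7$ the left side exceeds $0.054$, while the right side is at most $\frac1{25}+\frac{1.005}{81}<0.053$. This contradiction completes the proof.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}

We have shown that the shortest MWS code of dimension $k\ge2$ over $\F_q$ has length $\frac12q^k+\bo(q^{k-1})$. This settles the order of magnitude in the problem posed in \cite{AN}, as well as the leading constant for large $q$. For fixed $q$ the length is $(\gamma_q+o(1))q^k$.

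The exact value of $n(k,q)$ is not determined here, and we know $\gamma_q$ only for $q=2$, where it equals $1$. By Theorem \ref{thm:limit}, the search for $\gamma_q$ may be carried out with fractional multiplicities. For $q\ge3$ and $k\ge7$, Theorems \ref{thm:main} and \ref{thm:lower} give
\[
\frac{q^{k-2}}{50}<n(k,q)-\frac{q\,\theta_q(k-1)}2\le Cq^{k-1},
\]
and it would be interesting to know the true order of this difference. Finally, the constant $C$ produced by our proof is very large, because Theorem \ref{thm:small} is used for all $k<7s_0$. A bound with a small explicit constant, valid in every dimension, remains to be found.

\end{document}
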